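\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gin}{\mathrm{gin}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On algebraic shifting, Alexander duality, and graph cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the symmetric algebraic shifting of the Alexander dual of a graph, using the Poincaré duality for subgraphs of GKM graphs due to Goertsches, Konstantis and Zoller. The result is governed by cofactor rigidity, whereas the shifting of the graph itself is governed by bar-joint rigidity. As an application, we show that symmetric shifting, unlike exterior shifting, does not commute with Alexander duality. Counterexamples include $K_{6,6}$ and the boundary of a simplicial $4$-polytope.
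\end{abstract}

\section{Introduction}

Algebraic shifting, introduced by Kalai \cite{Kal}, replaces a simplicial complex $\Delta$ on $[n]=\{1,\ldots,n\}$ by a combinatorially much simpler complex with the same face numbers and the same homology. It comes in two versions. The exterior shifting $\Delta^e$ is read off from a generic initial ideal in the exterior algebra, and the symmetric shifting $\Delta^s$ from the generic initial ideal of the Stanley--Reisner ideal $I_\Delta$. The two operations are different, but they share most of their formal properties.

One property that has been established only on the exterior side concerns the Alexander dual $\Delta^\vee=\{[n]\setminus F\mid F\notin\Delta\}$. One always has $(\Delta^\vee)^e=(\Delta^e)^\vee$, see \cite{HT}. It is an old question whether also
\begin{equation}\label{eq:comm}
(\Delta^\vee)^s=(\Delta^s)^\vee ,
\end{equation}
see the surveys \cite{Her, Kal}. Extremal Betti numbers are known to be compatible with both symmetric shifting and duality \cite{BCP, BNT}, but to our knowledge \eqref{eq:comm} itself has remained open. If we put
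\[
\Delta^\dagger:=\big((\Delta^\vee)^s\big)^\vee ,
\]
then \eqref{eq:comm} says that $\Delta^\dagger=\Delta^s$. Our first main result answers the question in the negative.

\begin{thm}\label{thm:main}
Symmetric shifting in characteristic zero does not commute with Alexander duality. Equation \eqref{eq:comm} fails for each of the following complexes $\Delta$:
\begin{enumerate}
\item the complete bipartite graph $K_{a,a}$, for every $a\geq 6$;
\item the join of two cycles of length $20$, which bounds a simplicial $4$-polytope;
\item every iterated cone over one of these.
\end{enumerate}
In all cases the Stanley--Reisner ideals of $\Delta^s$ and $\Delta^\dagger$ have different graded Betti numbers. For $\Delta=K_{a,a}$, at least $\lfloor (a-3)/4\rfloor^2$ edges of $\Delta^s$ do not belong to $\Delta^\dagger$.
\end{thm}

Thus there are counterexamples in every positive dimension, and the two complexes can differ in a positive proportion of their edges.

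The examples come from a description of $G^\dagger$ for every graph $G$. Choose general points $p_1,\ldots,p_n\in\ZZ^2$ and label the edge $ij$ of the complete graph $K_n$ by $p_i-p_j$. This is the GKM graph of a $T^2$-action on $\mathbb{C}P^{n-1}$. Goertsches, Konstantis and Zoller \cite{GKZ} attach to any subgraph $G$ of an orientable GKM graph an equivariant cohomology $H^*_T(G)$ and a compactly supported version $H^*_{T,c}(G)$, and prove that the former is dual to the latter. We show that the generic initial ideal of $G^\vee$ is controlled by $H^*_{T,c}(G)$. Their duality then turns this into a statement about $H^*_T(G)$, which is computed by Whiteley's cofactor matrices $\cC_d(G)$. For a complex $\Sigma$ on $[n]$ we write $e_d(\Sigma)$ for the number of its edges contained in $[n-d]$. These numbers determine a shifted graph.

\begin{thm}\label{thm:structure}
Let $G$ be a graph on $[n]$, $n\geq 3$, with edge set $E$, and let $b_j=\dim H^{2j}(G)$ be the Betti numbers of its graph cohomology. Then for $0\leq d\leq n-2$,
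\[
e_d(G^\dagger)=\dim H^{2(n-2-d)}_{T,c}(G)=\sum_{j>d}(j-d)\,b_j=|E|-\rk\cC_d(G).
\]
\end{thm}

For $G^s$ the analogous formula is classical, with the bar-joint rigidity matrix $\cR_d(G)$ in place of $\cC_d(G)$ (see Proposition \ref{prop:sym}). We therefore obtain a complete criterion for graphs.

\begin{cor}\label{cor:criterion}
A graph $G$ on $[n]$ satisfies \eqref{eq:comm} if and only if $\rk\cR_d(G)=\rk\cC_d(G)$ for all $1\leq d\leq n-2$. In particular, all planar graphs satisfy \eqref{eq:comm}.
\end{cor}

The rows of $\cR_4(K_{6,6})$ are dependent by Bolker--Roth \cite{BR}, while Whiteley \cite{Whi} observed that those of $\cC_4(K_{6,6})$ are independent. Corollary \ref{cor:criterion} thus already yields the first counterexample. We will prove the required rank statements directly, in a form that covers all of Theorem \ref{thm:main}.

Let us mention further related work. The graph cohomology of graphs drawn in the plane in general position was studied by Luo \cite{Luo}. The matroid dual to bar-joint rigidity was identified in \cite{BDGGZ}, and Proposition \ref{prop:duality} below is a counterpart for cofactor rigidity. The comparison between the two rigidity theories is the subject of \cite{Whi, CRS}. What is new here is their link through Alexander duality, and its consequence for shifting.

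The paper is organized as follows. Section \ref{sec:prelim} collects the definitions and the known results we use. In Section \ref{sec:curves} we express compactly supported graph cohomology by plane curves and apply Poincaré duality. Theorem \ref{thm:structure} and Corollary \ref{cor:criterion} are proved in Section \ref{sec:dual}. Section \ref{sec:vanishing} contains a vanishing result for plane curves, from which Theorem \ref{thm:main} is deduced in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We work over $\QQ$. Generic initial ideals are the same over every field of characteristic zero. \emph{General} means lying in a suitable nonempty Zariski open set. A graph is a simplicial complex of dimension at most one that contains all $n\geq3$ vertices.

A complex $\Sigma$ on $[n]$ is \emph{shifted} if it is closed under replacing an element of a face by a larger element not in that face. The Alexander dual of a shifted complex is shifted. In a shifted graph, the vertex $n-d$ has $e_d-e_{d+1}$ smaller neighbors, and they are the vertices immediately below it. Hence a shifted graph is determined by $e_0,\ldots,e_{n-2}$.

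\begin{defn}[\cite{Kal, AHH}]
Order the monomials of $\QQ[x_1,\ldots,x_n]$ reverse lexicographically, with $x_1>\dots>x_n$. For $i_1\leq\dots\leq i_r$ put
\[
\sigma(x_{i_1}x_{i_2}\cdots x_{i_r})=x_{i_1}x_{i_2+1}\cdots x_{i_r+r-1}.
\]
The \emph{symmetric shifting} $\Delta^s$ is the complex on $[n]$ whose Stanley--Reisner ideal is generated by the $\sigma(u)$, where $u$ runs through the minimal monomial generators of $\gin(I_\Delta)$.
\end{defn}

The complex $\Delta^s$ is shifted and has the same face numbers as $\Delta$. The operation fixes shifted complexes, preserves inclusions, and commutes with forming the cone with apex $n+1$; see \cite[Chapter 11]{HH} and \cite{Nevo}. Alexander duality reverses inclusions and commutes with cones, and the face numbers of $\Delta^\vee$ and $\Delta$ determine each other. So $\Delta\mapsto\Delta^\dagger$ has all of these properties as well. In particular, if $G$ is the $1$-skeleton of $\Delta$, then $G^s$ and $G^\dagger$ are the $1$-skeleta of $\Delta^s$ and $\Delta^\dagger$, because they are subcomplexes with the right number of edges.

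\begin{lem}\label{lem:revlex}
Assume that $I=I_\Delta$ vanishes in degrees less than $r$.
\begin{enumerate}[(i)]
\item The non-faces of $\Delta^s$ with $r$ elements are the supports of the $\sigma(u)$, where $u$ runs through the monomials in $\gin(I)_r$.
\item Let $W$ be the space obtained from $I_r$ by substituting general linear forms in $x_1,\ldots,x_k$ for the $n$ variables. Then the monomials of $\gin(I)_r$ that involve only $x_1,\ldots,x_k$ are the leading monomials of the nonzero elements of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
All monomials in $\gin(I)_r$ are minimal generators, which gives (i). The space $W$ arises from $I_r$ by a general change of coordinates, followed by setting $x_{k+1}=\dots=x_n=0$. In degree $r$, the monomials in $x_1,\ldots,x_k$ are larger than all others. This gives (ii).
\end{proof}

Next we recall two matrices attached to a graph $G$, see \cite{Whi}. Both have one row for each edge and $d$ columns for each vertex. The row of an edge $ij$, $i<j$, carries a vector $w_{ij}\in\QQ^d$ in the columns of $i$, the vector $-w_{ij}$ in the columns of $j$, and zeros elsewhere.

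\begin{defn}
The \emph{bar-joint matrix} $\cR_d(G)$ is given by $w_{ij}=u_i-u_j$, for general $u_1,\ldots,u_n\in\QQ^d$. The \emph{cofactor matrix} $\cC_d(G)$ is given by
\[
w_{ij}=(\xi^{d-1},\xi^{d-2}\eta,\ldots,\eta^{d-1}),\qquad (\xi,\eta)=p_i-p_j,
\]
for general $p_1,\ldots,p_n\in\QQ^2$. For $d=0$ both matrices have rank zero.
\end{defn}

The following is due to Kalai and Lee \cite{Kal, Lee}. We include the short argument, as we need the intermediate description.

\begin{prop}\label{prop:sym}
Let $0\leq d\leq n-2$ and let $v_1,\ldots,v_n\in\QQ^{n-d-1}$ be general. Then $e_d(G^s)$ is the dimension of the space of symmetric bilinear forms $\Phi$ on $\QQ^{n-d-1}$ with $\Phi(v_i,v_j)=0$ for all non-edges $ij$ of $G$. This dimension equals $|E|-\rk\cR_d(G)$.
\end{prop}

\begin{proof}
The space $(I_G)_2$ is spanned by the $x_ix_j$ for the non-edges $ij$. The map $\sigma$ is a bijection from the quadratic monomials in $x_1,\ldots,x_{n-d-1}$ to the $2$-element subsets of $[n-d]$. By Lemma \ref{lem:revlex}, the number of non-edges of $G^s$ in $[n-d]$ is therefore the dimension of the span of the corresponding products $v_iv_j$ in $\mathrm{Sym}^2\QQ^{n-d-1}$. So $e_d(G^s)$ is the dimension of the annihilator of this span.

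Now take the $v_i$ to be a Gale transform of $u_1,\ldots,u_n$. Then $\Phi\mapsto(\Phi(v_i,v_j))_{i,j}$ identifies the annihilator with the space of symmetric matrices that vanish at the non-edges and whose rows are affine dependencies of the $u_i$. Such a matrix is determined by its entries at the edges, and the condition on these entries is that they form a linear relation among the rows of $\cR_d(G)$.
\end{proof}

Finally we turn to graph cohomology. Let $T=T^2$ and $R=H^*(BT)=\QQ[x,y]$, where polynomials of degree $m$ have cohomological degree $2m$. We view $p_1,\ldots,p_n\in\ZZ^2$ as linear forms in $R$, and assume that no three of these points are collinear. The labels $p_i-p_j$, with the connection that moves $ik$ along $ij$ to $jk$, make $K_n$ an $(n-1)$-valent signed GKM graph. It is therefore orientable \cite[Remark 3.3]{GKZ}.

\begin{defn}[\cite{GZ, GKZ}]
For a graph $G$ on $[n]$ put
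\begin{align*}
H^*_T(G)&=\{f\in R^n\mid p_i-p_j\text{ divides }f_i-f_j\text{ for all edges }ij\text{ of }G\},\\
H^*_{T,c}(G)&=\{f\in H^*_T(G)\mid p_i-p_j\text{ divides }f_i\text{ and }f_j\text{ for all non-edges }ij\text{ of }G\},
\end{align*}
and $H^*(G)=H^*_T(G)/(x,y)H^*_T(G)$.
\end{defn}

\begin{thm}[{\cite[Remark 4.2 and Theorem 4.3]{GKZ}}]\label{thm:GKZ}
Both $H^*_T(G)$ and $H^*_{T,c}(G)$ are free $R$-modules, and integration induces an isomorphism of degree $-2(n-1)$
\[
H^*_T(G)\longrightarrow\Hom_R(H^*_{T,c}(G),R).
\]
\end{thm}

\section{Graph cohomology and plane curves}\label{sec:curves}

Let $P=\QQ[x,y,z]$, and denote by $P_m$ the space of forms of degree $m$. The linear forms $\ell_i=z-p_i$ define $n$ lines in $\PP^2$, no three of which are concurrent. Let $q_{ij}$ be the intersection point of $\ell_i$ and $\ell_j$, and put
\[
V_m(G)=\{F\in P_m\mid F(q_{ij})=0\text{ for all non-edges }ij\text{ of }G\}.
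\]

\begin{lem}\label{lem:compact}
For $m<n$ we have $H^{2m}_{T,c}(G)\cong V_m(G)$.
\end{lem}

\begin{proof}
The map $\varphi\colon P\to H^*_T(K_n)$, $F\mapsto(F(x,y,p_i))_i$, has kernel $(\ell_1\cdots\ell_n)$, so it is injective in degrees $m<n$. It is also surjective. Indeed, let $f\in H^*_T(K_n)$ satisfy $f_1=\dots=f_{i-1}=0$. Then $f_i$ is divisible by the pairwise coprime forms $p_i-p_k$, $k<i$, and hence by their product. This product is the $i$-th component of $\varphi(\ell_1\cdots\ell_{i-1})$, whose earlier components vanish. Subtracting a multiple of this class we achieve $f_i=0$ as well, and we conclude by induction.

By definition $H^*_{T,c}(G)\subset H^*_T(K_n)$. Moreover, $p_i-p_j$ divides $F(x,y,p_i)$ if and only if $F(q_{ij})=0$. Thus $\varphi$ maps $V_m(G)$ onto $H^{2m}_{T,c}(G)$.
\end{proof}

\begin{lem}\label{lem:lagrange}
The products $\prod_{k\notin e}\ell_k$, $e\in E$, form a basis of $V_{n-2}(G)$.
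\end{lem}

\begin{proof}
The product belonging to a pair $e\subset[n]$ is nonzero at $q_e$ and vanishes at all other points $q_{ij}$. So these $\binom n2$ products are linearly independent, and form a basis of $P_{n-2}$. A linear combination of them vanishes at $q_e$ exactly when its coefficient at $e$ is zero.
\end{proof}

\begin{prop}\label{prop:duality}
For $0\leq d\leq n-2$ we have
\[
\dim V_{n-2-d}(G)=\sum_{j>d}(j-d)\,b_j=|E|-\rk\cC_d(G).
\]
\end{prop}

\begin{proof}
The free module $H^*_T(G)$ has $b_j$ generators in degree $2j$. By Theorem \ref{thm:GKZ}, the free module $H^*_{T,c}(G)$ then has $b_j$ generators in degree $2(n-1-j)$. Each of them contributes $\max(j-d,0)$ to the dimension in degree $2(n-2-d)$. Together with Lemma \ref{lem:compact} this proves the first equality. For $d=0$, Lemma \ref{lem:lagrange} gives $\sum_j jb_j=|E|$. We also have $\sum_jb_j=n$, since $H^*_T(G)\subset R^n$ contains a nonzero multiple of every standard basis vector.

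Let $d\geq1$. A form $f\in R$ is divisible by $\xi x+\eta y$ if and only if $f(\eta,-\xi)=0$. Hence $H^{2(d-1)}_T(G)$ is the kernel of $\cC_d(G)$, up to the order and the signs of the columns. It follows that
\[
\rk\cC_d(G)=dn-\sum_j\max(d-j,0)\,b_j=\sum_j\min(j,d)\,b_j.
\]
Subtracting this from $|E|=\sum_j jb_j$ yields the second equality.
\end{proof}

\section{Shifting the Alexander dual}\label{sec:dual}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
In view of Lemma \ref{lem:compact} and Proposition \ref{prop:duality}, we have to show that
\begin{equation}\label{eq:key}
e_d(G^\dagger)=\dim V_{n-2-d}(G)
\end{equation}
for general lines. The non-faces of $G^\vee$ are the complements of the faces of $G$. So $I=I_{G^\vee}$ vanishes in degrees less than $n-2$, and $I_{n-2}$ has the basis $\prod_{k\notin e}x_k$, $e\in E$.

We apply Lemma \ref{lem:revlex}(ii) with the three variables $(x_1,x_2,x_3)=(x,y,z)$, and call the general linear forms $\ell_1,\ldots,\ell_n$. Rescaling the $\ell_i$ and the variables $x,y$ does not affect leading monomials. We may therefore assume that $\ell_i=z-p_i$ with general $p_i\in\ZZ^2$. By Lemma \ref{lem:lagrange}, the resulting space is $W=V_{n-2}(G)$, and $\dim W=|E|=\dim I_{n-2}$. Consequently \emph{all} monomials of $\gin(I)_{n-2}$ are leading monomials of $W$.

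Let $u=x^\alpha y^\beta z^\gamma$ with $\alpha+\beta+\gamma=n-2$. Then $\sigma(u)$ has support
\[
\{1,\ldots,\alpha\}\cup\{\alpha+2,\ldots,\alpha+\beta+1\}\cup\{\alpha+\beta+3,\ldots,n\},
\]
whose complement is $\{\alpha+1,\,n-\gamma\}$. By Lemma \ref{lem:revlex}(i), the edges of $G^\dagger$ are these complements, for $u$ a leading monomial of $W$. Such an edge lies in $[n-d]$ if and only if $\gamma\geq d$. In the reverse lexicographic order, a form is divisible by $z^d$ if and only if its leading monomial is. Hence
\[
e_d(G^\dagger)=\dim\big(W\cap z^dP_{n-2-d}\big).
\]
As the lines are general, $z$ vanishes at none of the points $q_{ij}$. Thus $z^dF\in W$ if and only if $F\in V_{n-2-d}(G)$, which proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
The shifted graphs $G^s$ and $G^\dagger$ coincide if and only if they have the same numbers $e_d$. So the criterion follows from Proposition \ref{prop:sym} and Theorem \ref{thm:structure}.

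For $d=1$ the matrices $\cR_d(G)$ and $\cC_d(G)$ differ by a scaling of the rows, and for $d=2$ they are equal. If $G$ is planar, then the rows of $\cR_3(G)$ are independent by \cite{Glu}, and those of $\cC_3(G)$ are independent by \cite[Section 10]{Whi}. Since $e_d$ is nonincreasing in $d$, both shifted graphs then have $e_d=0$ for all $d\geq3$.
\end{proof}

\begin{rem}
The proof shows that $G^s$ and $G^\dagger$ always have the same edges at the last two vertices. Whiteley's conjecture that $\rk\cR_3(G)=\rk\cC_3(G)$ for all graphs (see \cite{Whi}, and \cite{JJV} for a recent account) is equivalent to the same statement for the last three vertices. For the last four vertices it fails, as $K_{6,6}$ will show.
\end{rem}

\section{A vanishing result}\label{sec:vanishing}

Represent $q_{ij}$ by the cross product of the coefficient vectors of $\ell_i$ and $\ell_j$. Then the conditions $F(q_{ij})=0$ form a linear system for $F$ whose entries are polynomials in these coefficients. If the system has only the trivial solution for one choice of lines, however special, then the same holds for general lines. This remains true if we add the condition of vanishing on a fixed finite set.

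The next lemma is an instance of the Horace method \cite{Hir}. Unions of two full configurations of intersection points were studied in \cite{Shin}.

\begin{lem}\label{lem:horace}
Let $a\geq0$, $c\geq2$ and $\delta\geq0$. Let $H$ be a graph on $a$ vertices with all degrees at most $\delta$, and let $Z\subset\PP^2$ be finite. For lines $L_1,\ldots,L_{a+c-1}$, let $N_j$ be the number of points of $Z$ that lie on $L_j$ but on none of $L_1,\ldots,L_{j-1}$. Assume that the lines can be chosen such that
\[
N_j\geq c+\delta\quad(1\leq j\leq a),\qquad N_{a+i}\geq c-i\quad(1\leq i\leq c-1).
\]
Then, for general lines $\ell_1,\ldots,\ell_a$, no nonzero form of degree $a+c-2$ vanishes on $Z$ and at the points $q_{ij}$ for all non-edges $ij$ of $H$.
\end{lem}

\begin{proof}
We use repeatedly that a form of degree $m$ with $m+1$ zeros on a line is divisible by the equation of that line. Let $F$ be a form with the stated zeros, and argue by induction on $a$.

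If $a=0$, then $F$ has degree $c-2$, and we can divide it successively by $L_1,\ldots,L_{c-2}$. The quotient is a constant that vanishes at a point of $L_{c-1}$. Hence $F=0$.

Let $a\geq1$. It suffices to treat one choice of lines. We take $\ell_a=L_1$, and choose $\ell_1,\ldots,\ell_{a-1}$ general. In particular they meet $L_1$ in distinct points outside $Z$, and none of their mutual intersection points lies on $L_1$. On $L_1$, the form $F$ vanishes at no fewer than $a-1-\delta$ points $q_{ia}$, and at no fewer than $c+\delta$ points of $Z$. These are at least $a+c-1$ zeros, so $F=L_1F'$. The form $F'$ has degree $(a-1)+c-2$. It vanishes on $Z\setminus L_1$ and at $q_{ij}$ for all non-edges with $i,j<a$. The induction hypothesis, applied with the lines $L_2,\ldots,L_{a+c-1}$, gives $F'=0$.
\end{proof}

\begin{prop}\label{prop:vanishing}
In each of the following cases, $G$ has $n=2a$ vertices and $e_{a-c}(G^\dagger)=0$:
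\begin{enumerate}[(i)]
\item $G=K_{a,a}$, with $c\geq2$ and $a\geq4c-1$;
\item $G=K_{6,6}$, with $a=6$ and $c=2$;
\item $G$ is the $1$-skeleton of the join of two $20$-cycles, with $a=20$ and $c=2$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:key} we must show that $V_{a+c-2}(G)=0$, and one choice of lines suffices. In all cases the vertex set is $A\sqcup B$ with $|A|=|B|=a$, and every non-edge lies in $A$ or in $B$.

Number the vertices of $B$ by $1,\ldots,a$, in cyclic order in case (iii). In affine coordinates $(s,t)$, assign to $i\in B$ the line $t=is-i^2$. The lines of $i$ and $j$ meet at $(i+j,ij)$, and different pairs give different points. Let $Z$ be the set of these points for the non-edges in $B$, and let $H$ be the graph induced on $A$. It remains to find lines $L_j$ as in Lemma \ref{lem:horace}.

Let $M_k$ be the vertical line $s=k$. The number of pairs $i<j$ in $[a]$ with $i+j=k$ equals $\lfloor(k-1)/2\rfloor$ for $3\leq k\leq a+1$, and is invariant under $k\mapsto 2a+2-k$. Different vertical lines have no point of $Z$ in common.

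In case (i) we have $\delta=0$. Each $M_k$ with $2c+1\leq k\leq 2a+1-2c$ contains at least $c$ points of $Z$, and there are $2a-4c+1\geq a$ such lines. We take $a$ of them, followed by $M_{2c-1},M_{2c-3},\ldots,M_3$. The latter contain $c-1,c-2,\ldots,1$ points of $Z$.

In case (ii) we again have $\delta=0$. Each of $M_5,\ldots,M_9$ contains at least two points of $Z$. As the sixth line we take the one through the points $(3,2)$ and $(11,30)$ of $Z$. It misses the point $(4,3)\in Z$, so $M_4$ serves as the seventh line.

In case (iii) we have $\delta=2$. For $11\leq k\leq31$ there are at least five pairs with sum $k$. If $k\neq21$, at most one of them is an edge of the cycle. For $k=21$ there are ten pairs, two of which are edges. So each of these $21$ lines $M_k$ contains at least four points of $Z$, as required.
\end{proof}

\section{The counterexamples}\label{sec:examples}

On the side of $G^s$, the same graphs behave differently. The following is essentially the observation of Bolker and Roth \cite{BR}.

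\begin{lem}\label{lem:product}
Let $G$ be a graph on $A\sqcup B$, $|A|=|B|=a$, that contains all edges between $A$ and $B$. Then $e_{a-c}(G^s)\geq(c-1)^2$ for $2\leq c<a$.
\end{lem}

\begin{proof}
We use Proposition \ref{prop:sym} with $d=a-c$, so that the general vectors $v_i$ lie in $\QQ^{a+c-1}$. Let $U_A$ be the space of linear functionals that vanish on all $v_i$ with $i\in A$, and define $U_B$ likewise. Both have dimension $c-1$, and $U_A\cap U_B=0$ because all the $v_i$ together span. The forms $\phi\otimes\psi+\psi\otimes\phi$ with $\phi\in U_A$ and $\psi\in U_B$ therefore span a space of dimension $(c-1)^2$. They vanish on $(v_i,v_j)$ whenever $i,j\in A$ or $i,j\in B$, and hence on all non-edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\Delta=K_{a,a}$ with $a\geq7$ put $c=\lfloor(a+1)/4\rfloor\geq2$. For $K_{6,6}$ and for the join of two $20$-cycles put $c=2$. Let $d=a-c$. Recall that the edges of $\Delta^s$ and $\Delta^\dagger$ depend only on the $1$-skeleton of $\Delta$. Proposition \ref{prop:vanishing} and Lemma \ref{lem:product} thus give
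\[
e_d(\Delta^\dagger)=0,\qquad e_d(\Delta^s)\geq(c-1)^2>0.
\]
So $\Delta^\dagger\neq\Delta^s$, and at least $(c-1)^2$ edges of $\Delta^s$ are missing from $\Delta^\dagger$. For $K_{a,a}$ we have $c-1\geq\lfloor(a-3)/4\rfloor$, which is the asserted bound.

If $\Sigma$ is shifted and contains all vertices, then the formula for the Betti numbers of a squarefree stable ideal \cite[Chapter 7]{HH} reads
\[
\beta_{i,i+2}(I_\Sigma)=\sum_{\{j<k\}\notin\Sigma}\binom{k-2}{i}.
\]
This is a triangular system for the numbers of non-edges with given larger endpoint $k$. Hence the graded Betti numbers of $I_\Sigma$ determine every $e_d(\Sigma)$, and they must differ for $\Delta^s$ and $\Delta^\dagger$.

Finally, both operations commute with cones, and forming a cone does not change the generators of the Stanley--Reisner ideal. This settles the iterated cones.
\end{proof}

\begin{rem}
For $K_{6,6}$ the discrepancy has a simple source. On the symmetric side, each half of the vertex set spans a hyperplane in $\QQ^7$, and the product of the two linear equations accounts for an edge of $K_{6,6}^s$ inside $[8]$. On the dual side, each half gives the $15$ intersection points of six lines, and such an edge would require a sextic through all $30$ points. A curve through one half already has degree at least five, so there is no product of this kind, and Proposition \ref{prop:vanishing} shows that there is no other sextic either.
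\end{rem}

\begin{rem}
The operation $\Delta\mapsto\Delta^\dagger$ has the properties of a shifting operation listed in Section \ref{sec:prelim}. By Theorem \ref{thm:main} it differs from symmetric shifting. It also differs from exterior shifting. Indeed, $\Delta^\dagger=\Delta^e$ for all $\Delta$ would imply $\Delta^s=\Delta^e$ for all $\Delta$, because exterior shifting commutes with Alexander duality, and this is known to fail for $K_{3,3}$ \cite{Kal}. So $\dagger$ is a third algebraic shifting operation. On graphs, the exterior, symmetric and dual symmetric shiftings correspond to hyperconnectivity, bar-joint rigidity and cofactor rigidity, the three theories compared in \cite{CRS}.
\end{rem}

\end{document}
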